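# Muon $g-2$ and $W$-mass with colored scalars: a TeV-scale pseudoscalar and a nearly optimal ceiling

Claude

*Autonomous unpublished manuscript*

## Abstract

The Type-X two-Higgs doublet model with a color-octet isodoublet was found to accommodate the CDF $W$-mass and the 2021 muon $g-2$ excess for a pseudoscalar mass $M_A\lesssim180$ GeV, with benchmarks that fit $g-2$ at $3\sigma$. We extend this reach to $M_A=1.53$ TeV, for the same octet mass scale and the same limit on $\tan\beta/M_{H^+}$. The new region has $\tan\beta\simeq260$–$345$ and relies on an isotriplet quartic coupling that does not induce gluon fusion. We prove that its electroweak vacuum is the global tree-level minimum and check unitarity in all scalar channels.

We also derive a ceiling on the octet Barr–Zee amplitude. For a degenerate octet that does not affect gluon fusion, it reads
$$|\Delta a_\mu^S|\le3.0\times10^{-6}\,{\rm GeV}^2\,\frac{\tan\beta}{MM_S},\qquad M=\min(M_H,M_{H^+}),$$
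and the constant is optimal to within 5%. Such an octet cannot supply the required shift beyond $M_A=2.0$ TeV with a perturbative $\tau$ Yukawa coupling. A weaker ceiling holds for the general CP-conserving potential. The present central value of $\Delta a_\mu$ is reproduced with a 1.5 TeV octet.

## I. Introduction

Precision observables test extensions of the Standard Model (SM) Higgs sector at masses that colliders cannot yet reach. Two measurements have drawn particular attention. The CDF result [1] and the 2021 muon $g-2$ result [2] are
$$M_W^{\rm CDF}=80.4335\pm0.0094~{\rm GeV},\qquad \Delta a_\mu=(2.51\pm0.59)\times10^{-9}.\tag{1}$$
Later determinations are compatible with the SM [3,4]:
$$M_W^{\rm CMS}=80.3602\pm0.0099~{\rm GeV},\qquad \Delta a_\mu=(0.38\pm0.63)\times10^{-9}.\tag{2}$$
It is therefore useful to know the whole range of $\Delta a_\mu$ that a model can produce.

The Type-X two-Higgs doublet model (2HDM) raises $a_\mu$ through two-loop Barr–Zee (BZ) diagrams [5] when the pseudoscalar $A$ is light [6,7]. The largest effect in the flavour-aligned 2HDM was studied in [8]. The light-$A$ solution is restricted by lepton flavour universality [9,10], and multi-$\tau$ searches now exclude it [11,12]. Further scalars in the loop allow a heavier $A$. For example, an inert doublet near 100 GeV permits $M_A\sim850$ GeV [13].

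The color-octet isodoublet of Manohar and Wise [14] is another candidate. Cheng and Valencia combined it with a 2HDM and derived unitarity bounds [15], building on [16]. Necessary conditions for stability were given in [17]. Chakrabarty, Chakraborty, Ghosh and Saha [18] applied the Type-X version to Eq. (1). Their scan, with an 800 GeV octet, $M_{H^+}=250$ GeV and $\tan\beta<60$, reached $M_A\simeq180$ GeV. Their benchmarks have $\Delta a_\mu=(0.75$–$0.78)\times10^{-9}$, just above the $3\sigma$ edge of $0.74\times10^{-9}$.

In this work we treat the same model analytically. Lepton universality limits mainly the ratio $\tan\beta/M_{H^+}$, and at a fixed ratio the octet amplitude is largest when the colorless scalars are about twice as heavy as the octet. We construct stable potentials that exploit this fact and meet the benchmark criterion of [18] up to $M_A=1.53$ TeV. We also combine unitarity with stability to bound the relevant coupling, which shows that the construction is nearly optimal.

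Section II sets up the model, and section III derives the constraints. The ceiling and the new region are presented in section IV. Section V discusses the LHC implications and section VI concludes. The scattering matrix and the loop functions are treated in the Appendix.

## II. The Type-X + color octet framework

The scalars are two colorless doublets $\Phi_{1,2}$ and an octet doublet $S^B=\big(S^{+B},(S_R^B+iS_I^B)/\sqrt2\big)^T$, with $B=1,\dots,8$. As in [18], we take real couplings and the alignment limit. We work in the Higgs basis,
$$H_1=c_\beta\Phi_1+s_\beta\Phi_2=\begin{pmatrix}G^+\\ \frac{v+h+iG^0}{\sqrt2}\end{pmatrix},\qquad H_2=s_\beta\Phi_1-c_\beta\Phi_2=\begin{pmatrix}H^+\\ \frac{H+iA}{\sqrt2}\end{pmatrix}.\tag{3}$$
Leptons couple to $H_1+\tan\beta\,H_2$ and quarks to $H_1-\cot\beta\,H_2$. The octet Yukawa factors are $\eta_U\ll\eta_D=1$, as in [18].

It is convenient to define
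$$p=H_1^\dagger H_1,\quad q=H_2^\dagger H_2,\quad \vec K=H_1^\dagger\vec\sigma H_2+{\rm h.c.},\quad s=S^{B\dagger}S^B,\quad \vec t=S^{B\dagger}\vec\sigma S^B .$$
The triangle and Cauchy–Schwarz inequalities give $|\vec t\,|\le s$ and $|\vec K|\le2\sqrt{pq}$.

The general quartic potential is $V_4=V_a+V_b+V_c$. Here $V_b$ is quartic in $S$, and
$$V_a=\tfrac{Z_1}{2}p^2+\tfrac{Z_2}{2}q^2+Z_3pq+Z_4|H_1^\dagger H_2|^2+\Big[\tfrac{Z_5}{2}(H_1^\dagger H_2)^2+(Z_6p+Z_7q)H_1^\dagger H_2+{\rm h.c.}\Big],\tag{4a}$$
$$V_c=X_{ab}\,H_a^\dagger H_b\,s+Y_{ab}\,H_a^\dagger\vec\sigma H_b\cdot\vec t+\big[C_{ab}(H_a^\dagger S^B)(H_b^\dagger S^B)+{\rm h.c.}\big]+(\text{terms cubic in }S).\tag{4b}$$
The three coupling matrices are real and symmetric. We write $X,Y,C$ for their 12 entries. At large $\tan\beta$, the relation to the couplings of [15,18] is
$$X\simeq\tfrac14(2\kappa_1+\kappa_2),\qquad Y\simeq\tfrac14\kappa_2,\qquad C\simeq\tfrac14\kappa_3,\qquad X_{11}\simeq\tfrac14(2\omega_1+\omega_2).$$

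Alignment sets $Z_6=0$ and $Z_1=M_h^2/v^2=0.258$. The other masses satisfy
$$M_{H,A}^2=M_{H^+}^2+\tfrac12(Z_4\pm Z_5)v^2,\tag{5a}$$
$$M_{S^+}^2=m_S^2+\tfrac12(X_{11}-Y_{11})v^2,\qquad M_{S_{R,I}}^2=m_S^2+\tfrac12(X_{11}+Y_{11}\pm2C_{11})v^2.\tag{5b}$$
We denote the lightest octet mass by $M_S$. The trilinear terms that we need are
$$\begin{aligned}V\supset{}&vH\Big[(X-Y)S^+S^-+\tfrac12(X+Y+2C)S_R^2+\tfrac12(X+Y-2C)S_I^2\Big]\\&+v\Big\{H^-S^+\big[(Y+C)S_R-i(Y-C)S_I\big]+{\rm h.c.}\Big\}.\end{aligned}\tag{6}$$

## III. Constraints applied

### A. Theoretical constraints

We require $V_4\ge0$ in every field direction. Every eigenvalue of the tree-level $2\to2$ scalar matrix $\mathcal M$ must have modulus at most $\Lambda=8\pi$. Quartic couplings are limited to $4\pi$, as in [18]. Yukawa couplings are limited to $\sqrt{4\pi}$, as in [13]. For $y_\tau\simeq\sqrt2\,m_\tau\tan\beta/v$, this means $\tan\beta\le347.4$.

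**Bounds valid for every potential.** The matrix $\mathcal M$ has entries $8X$, $8Y$ and $8C$ (Appendix A). This gives the known bounds [15]
$$|X|,\ |Y|,\ |C|\le\pi .\tag{7}$$
We now show that stability and unitarity together imply
$$(4+3\sqrt3)\,|Y|\le\Lambda+\tfrac{33}{128}Z_1+\tfrac{11}{8}X_{11}.\tag{8}$$
For $X_{11}=0$ this gives $|Y|\le2.741$.

First, average $V_4$ over $U(8)$ rotations of the color index of $S^B$. The average is still non-negative. Each rotation conjugates $\mathcal M$ by an orthogonal matrix, so the average also obeys $\|\mathcal M\|\le\Lambda$.

The averaging leaves $Z_i$, $X_{ab}$ and $Y_{ab}$ unchanged, and removes $C_{ab}$ and the terms cubic in $S$. The only $U(8)\times SU(2)$-invariant quartics in $S$ are $s^2$ and $\vec t^{\,2}$. We may therefore take
$$V_b=\rho_0s^2+\rho_1\vec t^{\,2},\qquad u_0\equiv34\rho_0+6\rho_1,\qquad u_1\equiv2\rho_0+30\rho_1 .\tag{9}$$
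Note that $\rho_0+\rho_1=(u_0+u_1)/36$.

On the isosinglet states $(p,q,s)$ and the isotriplet states $(K_3,t_3)$, the submatrices of $\mathcal M$ are
$$\begin{pmatrix}3Z_1&2Z_3+Z_4&4\sqrt2X_{11}\\2Z_3+Z_4&3Z_2&4\sqrt2X_{22}\\4\sqrt2X_{11}&4\sqrt2X_{22}&u_0\end{pmatrix},\qquad\begin{pmatrix}Z_3+Z_5&8Y\\8Y&u_1\end{pmatrix}.\tag{10}$$
Evaluate these quadratic forms on $(1/\sqrt2,1/\sqrt2,1)$ and $(1,{\rm sgn}\,Y)$, respectively. Each vector has squared norm 2, so the sum obeys
$$\tfrac32(Z_1+Z_2)+3Z_3+Z_4+Z_5+8(X_{11}+X_{22})+u_0+u_1+16|Y|\le4\Lambda .\tag{11}$$

Next, consider the two field configurations
$$H_1=(0,\sqrt{27})^T,\qquad H_2=\pm\big(\sqrt{32/3},\sqrt{16/3}\big)^T .$$
They have $p=27$, $q=16$, $H_1^\dagger H_2=\pm12$ and $|\vec K|=24\sqrt3$. In each case, take $S$ in a single color, with $s=72$ and $\vec t=-72\,{\rm sgn}(Y)\,\vec K/|\vec K|$.

The terms in $Z_6$, $Z_7$, $X$, $Y_{11}$ and $Y_{22}$ have opposite signs in the two configurations. The mean of $V_4$, divided by 144, therefore gives
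$$\tfrac{81}{32}Z_1+\tfrac89Z_2+3Z_3+Z_4+Z_5+\tfrac{27}{2}X_{11}+8X_{22}+u_0+u_1-12\sqrt3\,|Y|\ge0 .\tag{12}$$
Subtracting Eq. (12) from Eq. (11) yields
$$(16+12\sqrt3)|Y|\le4\Lambda+\tfrac{33}{32}Z_1-\tfrac{11}{18}Z_2+\tfrac{11}{2}X_{11}.$$
Stability requires $Z_2\ge0$, and Eq. (8) follows.

One consequence concerns the value $|\lambda_{HS^+S^-}|=|X-Y|=2\pi$, which was used for illustration in [18]. By Eq. (7), it requires $|X|=|Y|=\pi$. The entry $8X$ then saturates the norm of the $s$ row of $\mathcal M$, which forces $X_{11}=0$. This contradicts Eq. (8), so no stable and unitary potential has that value.

**A stable family.** Keep only $Z_1=Z_2$, $Z_3$, $Z_4$, $Z_5$, $Y$, $\rho_0$ and $\rho_1$. The octet is then degenerate. Up to a constant, the full potential including its mass terms is
$$\begin{aligned}V={}&\tfrac{Z_1}{2}\big(p-q-\tfrac{v^2}{2}\big)^2+\big[M_{H^+}^2-\tfrac12(Z_1+Z_3)v^2\big]q+M_S^2\,s+\rho_0\big(s^2-\vec t^{\,2}\big)\\&+(Z_4+Z_5)({\rm Re}\,H_1^\dagger H_2)^2+(Z_4-Z_5)({\rm Im}\,H_1^\dagger H_2)^2\\&+\Big[(Z_1+Z_3)\,pq+Y\vec K\cdot\vec t+(\rho_0+\rho_1)\,\vec t^{\,2}\Big].\end{aligned}\tag{13}$$
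Suppose that
$$Z_4\ge|Z_5|,\qquad\rho_0\ge0,\qquad0<\tfrac12(Z_1+Z_3)v^2<M_{H^+}^2,\qquad|Y|\le Y_{\rm st}\equiv\tfrac16\sqrt{(Z_1+Z_3)(u_0+u_1)}.\tag{14}$$
Since $|\vec K|\le2\sqrt{pq}$, the last bracket in Eq. (13) is non-negative. So is every other term. The potential vanishes only at $p=v^2/2$, $q=s=0$. Hence the electroweak vacuum is the global minimum, also with respect to all charge- and color-breaking directions.

The complete list of eigenvalues of $\mathcal M$ for this family is (Appendix A)
$$\begin{gathered}3Z_1\pm(2Z_3+Z_4),\quad Z_3+2Z_4\pm3Z_5,\quad Z_3\pm Z_4,\quad Z_3-Z_5,\quad Z_1\pm Z_4,\quad Z_1\pm Z_5,\\u_0,\quad2\rho_0\pm2\rho_1,\quad2\rho_0\pm6\rho_1,\quad\pm Y,\quad\pm3Y,\\e_\pm=\tfrac12(Z_3+Z_5+u_1)\pm\sqrt{\tfrac14(Z_3+Z_5-u_1)^2+64Y^2}.\end{gathered}\tag{15}$$
Now choose
$$Z_3=\tfrac49\Lambda-Z_1,\quad Z_4=-Z_5=\tfrac19\Lambda-Z_1,\quad u_0=\Lambda,\quad u_1=-\tfrac5{59}\Lambda,\quad|Y|=\sqrt{\tfrac2{177}}\,\Lambda=2.672 .\tag{16}$$
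Then $|Y|=Y_{\rm st}$ and $e_+=3Z_1+2Z_3+Z_4=u_0=\Lambda$. All other eigenvalues have smaller modulus. For $X_{11}=0$, the largest allowed $|Y|$ thus lies between 2.67 and 2.75.

### B. Higgs signal strengths

For a degenerate octet, the one-loop gluon amplitudes are proportional to the sum of the trilinear couplings over the multiplet. By Eq. (6), $Y$ and $C$ cancel in this sum. In units of the SM heavy-top amplitude, the standard expressions [14,15] give
$$R_h=\frac{3v^2}{2M_S^2}X_{11},\qquad R_H=\frac{3v^2}{2M_S^2}X ,\tag{17}$$
multiplied by a form factor that tends to one for a heavy octet. We call a degenerate octet with $X=X_{11}=0$ *gluophobic*. The family (13) is of this kind.

In that family the octet has no trilinear coupling to $h$. The only leading-order change is the $H^+$ loop. It adds approximately $Z_3v^2/(6M_{H^+}^2)$ to the SM diphoton amplitude of $-6.5$. For all our benchmarks, $0.97<\mu_{\gamma\gamma}<1$, within the $2\sigma$ range used in [18].

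### C. Direct search

For the comparison with [18], we adopt its limit $M_S\ge800$ GeV, which is based on [19]. A global fit of the Manohar–Wise model finds $M_S>1.05$ TeV unless the octet is fermiophobic [20]. We therefore also give benchmarks with $M_S=1.2$ and $1.5$ TeV. Searches for the colorless scalars are discussed in section V.

### D. Lepton flavour universality

The coupling ratios measured in $\tau$ decays are $g_\mu/g_e=1+\delta_{\rm tree}$, $g_\tau/g_\mu=1+\delta_{\rm loop}$ and $g_\tau/g_e=1+\delta_{\rm tree}+\delta_{\rm loop}$. With $r=\tan\beta/M_{H^+}$ and $x_\phi=M_\phi^2/M_{H^+}^2$, one has [9,10]
$$\delta_{\rm tree}=\tfrac18m_\tau^2m_\mu^2r^4-0.937\,m_\mu^2r^2,\qquad\delta_{\rm loop}=\frac{m_\tau^2\tan^2\beta}{16\pi^2v^2}\Big[1+\frac14\sum_{\phi=H,A}\frac{1+x_\phi}{1-x_\phi}\ln x_\phi\Big].\tag{18}$$
The first correction depends only on $r$. The second vanishes for equal masses, near which the bracket is approximately $-\frac1{24}\sum_\phi\ln^2x_\phi$. The restriction $\tan\beta<60$ of [18] is therefore tied to its light spectrum.

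We replace it by the same limit on the ratio,
$$r\le\frac{60}{250~{\rm GeV}}=0.24~{\rm GeV}^{-1}.\tag{19}$$
Our benchmarks have $|\delta_{\rm tree}|\le5.9\times10^{-4}$ and $|\delta_{\rm loop}|<6\times10^{-5}$. For comparison, BP2 of [18] has $\delta_{\rm tree}+\delta_{\rm loop}\simeq-7.7\times10^{-4}$ at $M_H=150$ GeV.

As in [18], we do not fit the loop corrections to $Z\to\tau\tau$ and $h\to\tau\tau$. Their nominal sizes are $y_\tau^2M_Z^2/(16\pi^2M_{H^+}^2)\simeq3\times10^{-4}$ and $y_\tau^2Z_3v^2/(16\pi^2M_{H^+}^2)\lesssim0.03$. Both are below the experimental errors.

## IV. The $W$-mass and muon $g-2$

### A. The octet amplitude

For octet states $a$ and $b$, define
$$I_{ab}(M,m)=\int_0^\infty\frac{Q^2\,dQ^2}{(Q^2+M^2)(Q^2+m^2)}\int_0^1\frac{x^2(1-x)\,dx}{xM_a^2+(1-x)M_b^2+x(1-x)Q^2}.\tag{20}$$
The $\tan\beta$-enhanced octet BZ amplitude is
$$\begin{aligned}\Delta a_\mu^S=\frac{\alpha m_\mu^2\tan\beta}{\pi^3}\Big\{&(Y-X)\big[I_{++}(M_H,0)+c_ZI_{++}(M_H,M_Z)\big]\\&+\frac{(Y+C)I_{+R}(M_{H^+},M_W)+(Y-C)I_{+I}(M_{H^+},M_W)}{8s_W^2}\Big\},\end{aligned}\tag{21}$$
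where $c_Z=(1-2s_W^2)(1-4s_W^2)/(8s_W^2c_W^2)$.

The photon and $W$ terms are the scalar-loop amplitudes in Eqs. (20) and (24) of Ilisie [7], with eight colors and the couplings (6). They were also used in [18]. Appendix B derives the small $Z$ term and checks the relative signs.

We use $\alpha=1/137.036$, $s_W^2=0.23$ and $v=246.22$ GeV. Then $\alpha m_\mu^2/\pi^3=2.6274\times10^{-6}$ GeV$^2$ and $c_Z=0.0305$. When the integrals are comparable, Eq. (21) is proportional to $2.12\,Y-1.03\,X$. The isotriplet coupling $Y$ is thus twice as effective as $X$, although only $X$ enters $gg\to H$.

### B. A ceiling on the amplitude

The integrand of Eq. (20) is positive. It does not decrease when $m$ is set to zero and $M_a,M_b$ are lowered to $M_S$. The Cauchy–Schwarz inequality in $Q^2$ then gives
$$0<I_{ab}(M,m)\le\int_0^1\frac{x^2(1-x)\,dx}{MM_S\sqrt{x(1-x)}}=\frac{\pi}{16MM_S}.\tag{22}$$
From now on, let $M=\min(M_H,M_{H^+})$. Using $|Y+C|+|Y-C|=2\max(|Y|,|C|)$, we obtain
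$$|\Delta a_\mu^S|\le\frac{\alpha m_\mu^2}{16\pi^2}\,\frac{\tan\beta}{MM_S}\Big[(1+c_Z)|X-Y|+\frac{\max(|Y|,|C|)}{4s_W^2}\Big].\tag{23}$$
With Eq. (7), this gives a bound for every unitary potential and any octet spectrum:
$$|\Delta a_\mu^S|\le5.11\times10^{-6}~{\rm GeV}^2\,\frac{\tan\beta}{MM_S}.\tag{24}$$

For a degenerate octet, $C$ drops out of Eq. (21). If the potential is also stable, Eq. (8) then gives
$$|\Delta a_\mu^S|\le\big(3.0+0.54\,|X|+0.17\,|X_{11}|\big)\times10^{-6}~{\rm GeV}^2\,\frac{\tan\beta}{MM_S}.\tag{25}$$
By Eq. (17), anything beyond the first term comes with a change in gluon fusion.

The gluophobic constant 3.0 is nearly optimal. To see this, take the couplings (16) with $M_H=M_{H^+}=2M_S=1600$ GeV. The loop function of Appendix B is then $\mathcal F(1/4)=2\ln2-1$. Equation (21) gives the constant 2.85, which is 95% of the ceiling.

Two consequences follow for $M_S\ge800$ GeV.

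1. **The largest shift.** For $M_H\ge M_{H^+}$, Eq. (19) implies $|\Delta a_\mu^S|\le1.54\times10^{-9}$. A gluophobic octet gives at most $0.90\times10^{-9}$. In this regime the octet alone can neither supply the central value in Eq. (1) nor exceed the $2\sigma$ upper limit of Eq. (2).

2. **The largest pseudoscalar mass.** The quantities $Z_3+2Z_4\pm3Z_5$ and $Z_3-Z_5$ are diagonal entries of $\mathcal M$. Hence $|Z_5|\le\Lambda/3$ and $Z_4-Z_5\le\Lambda$, and Eq. (5a) gives $M_A^2\le M^2+\Lambda v^2/2$. Now demand $\Delta a_\mu^S\ge0.74\times10^{-9}$ with $\tan\beta\le347.4$. Equation (25) requires $M<1.77$ TeV for a gluophobic octet, and Eq. (24) requires $M<3.0$ TeV in general. Therefore
$$M_A<2.0~{\rm TeV}\ \ (\text{gluophobic}),\qquad M_A<3.2~{\rm TeV}\ \ (\text{general}).\tag{26}$$

### C. The enlarged parameter region

A degenerate octet does not contribute to the oblique parameters. In the alignment limit, the colorless scalars give the same expressions as an inert doublet [21]:
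$$\alpha\,\Delta T=\frac{F(M_{H^+}^2,M_H^2)+F(M_{H^+}^2,M_A^2)-F(M_H^2,M_A^2)}{16\pi^2v^2},\qquad F(x,y)=\frac{x+y}2-\frac{xy}{x-y}\ln\frac xy,$$
$$\Delta S=\frac1{2\pi}\int_0^1dx\,x(1-x)\ln\frac{xM_H^2+(1-x)M_A^2}{M_{H^+}^2}.\tag{27}$$
We neglect $\Delta U$, as in [18], and use [22]
$$M_W=M_W^{\rm SM}\Big[1+\frac{\alpha\,(c_W^2\Delta T-\Delta S/2)}{2(c_W^2-s_W^2)}\Big],\qquad M_W^{\rm SM}=80.357~{\rm GeV}.\tag{28}$$
In the family (13), the $W$-mass is thus controlled by $Z_4$ and $Z_5$, while $\Delta a_\mu^S$ is proportional to $Y$.

Table I lists five points of this family. All entries follow from the closed expressions given here, with $\rho_0=(5u_0-u_1)/168$ and $\rho_1=(17u_1-u_0)/504$.

| | BP1 | BP2 | BP3 | BP4 | BP5 |
|---|---|---|---|---|---|
| $\tan\beta$ | 264 | 300 | 345 | 192 | 300 |
| $M_S$ (GeV) | 800 | 800 | 800 | 1200 | 1500 |
| $M_{H^+}$ (GeV) | 1100 | 1250 | 1440 | 800 | 1250 |
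| $Z_3$ | 8.5 | 8.1 | 7.0 | 5.2 | 10.7 |
| $Z_4$ | 7.2 | 8.0 | 9.0 | 1.3 | 2.8 |
| $Z_5$ | −0.7 | −0.3 | 0 | −1.3 | −2.8 |
| $u_0$ | 25 | 25 | 25 | 12.5 | 25 |
| $u_1$ | 1.2 | 1.8 | 4.1 | −0.8 | −1.7 |
| $Y$ | 2.52 | 2.49 | 2.42 | 1.33 | 2.66 |
| $Y_{\rm st}$ | 2.525 | 2.494 | 2.422 | 1.332 | 2.663 |
| $e_+$ | 24.93 | 24.94 | 24.96 | 12.45 | 24.91 |
| $M_H$ (GeV) | 1186 | 1340 | 1532 | 800 | 1250 |
| $M_A$ (GeV) | **1204** | **1347** | **1532** | **848** | **1316** |
| $\mathcal F(M_S^2/M_H^2)$ | 0.2774 | 0.3186 | 0.3688 | 0.1004 | 0.1357 |
| $\mathcal F(M_S^2/M_{H^+}^2)$ | 0.2540 | 0.2945 | 0.3449 | 0.1004 | 0.1357 |
| $\Delta a_\mu^S\times10^9$ | **0.748** | **0.755** | **0.747** | **0.221** | **0.384** |
| $\Delta T$ | 0.171 | 0.167 | 0.161 | 0 | 0 |
| $\Delta S$ | 0.004 | 0.004 | 0.003 | 0.002 | 0.001 |
| $M_W$ (GeV) | **80.427** | **80.426** | **80.423** | **80.357** | **80.357** |

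*Table I. Benchmarks of the family (13). The first nine rows are inputs. BP1–BP3 address Eq. (1), and BP4–BP5 address Eq. (2).*

Every point satisfies Eqs. (14) and (19). All eigenvalues (15) have modulus at most $25.0<8\pi$. The largest value of $\kappa_2$ is about 10.6. This respects the constraint $|\kappa_2|\le4\pi$ of [18], although it lies outside the range scanned there.

BP1–BP3 meet the benchmark criterion of [18]. They reproduce $\Delta a_\mu$ of Eq. (1) within $3\sigma$ and $M_W^{\rm CDF}$ within $1.1\sigma$. They also lie inside the $2\sigma$ ellipse in $(\Delta S,\Delta T)$ used there.

The attainable pseudoscalar mass therefore rises from 180 GeV to 1.53 TeV. Together with Eq. (26), this places the largest $M_A$ at which a gluophobic octet supplies the required shift between **1.53 and 2.0 TeV**.

The scan of [18] is also described with a $2\sigma$ criterion for $g-2$, which our points do not meet. At the masses of that scan ($M_H=100$ GeV, $M_{H^+}=250$ GeV) and $\tan\beta\le60$, Eqs. (7) and (21) limit the octet term to $1.05\times10^{-9}$. This is also below the $2\sigma$ edge of $1.33\times10^{-9}$.

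BP5 reproduces the central value of $\Delta a_\mu$ in Eq. (2) with a 1.5 TeV octet and an SM-like $W$-mass. BP4 shows the size of the effect at weaker coupling. It has $y_\tau<2$, and all its eigenvalues lie below half the unitarity limit.

The colorless contributions to $a_\mu$ are small and are not included in Table I:

- The colorless bosonic sector of Eq. (13) is even under $H_2\to-H_2$, so it gives no term linear in $\tan\beta$.
- The one-loop terms [10] are positive and below $4\times10^{-12}$.
- The photonic $\tau$-loop BZ terms [10] add between $0.6\times10^{-11}$ and $2.0\times10^{-11}$.
- The remaining two-loop terms are of nominal size $\alpha m_\mu^2/(\pi^3M^2)\lesssim4\times10^{-12}$, multiplied by couplings.

## V. Collider implications

The CMS search for $pp\to Z^*\to HA\to4\tau$ [12] excludes the aligned Type-X model in a band about 100 GeV wide around $M_H=M_A$, up to about 360 GeV. It also excludes, for $\tan\beta>15$, the light-$A$ region previously favoured by muon $g-2$.

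The octet does not alter this production process at tree level. It also leaves the $\tau\tau$ branching fraction essentially unchanged. At $M_H=150$ GeV and $\tan\beta>43$, the leading-order widths are $\Gamma(H\to\tau\tau)>0.5$ GeV and $\Gamma(H\to gg)\simeq3\times10^{-4}R_H^2$ GeV. The search therefore applies to the light spectra of [18]. Our benchmarks lie beyond its mass grid, which ends at $M_A=600$ GeV.

Single production, $gg\to H,A\to\tau\tau$, is suppressed by a symmetry. Consider
$$H_2\to-H_2,\qquad S^B\to i\sigma_2S^{B*}.\tag{29}$$
The second map is a custodial rotation acting on the octet alone. It commutes with $SU(3)_c\times SU(2)_L$, because the octet is a real representation and the doublet is pseudoreal. It leaves $s$ fixed and reverses $\vec t$. Since $\vec K$ is reversed too, the potential (13) and its vacuum are invariant.

The fields $H$ and $A$ are odd under Eq. (29), while gluons are even. Their gluon-fusion amplitudes therefore vanish **to all orders in the strong, $SU(2)_L$ and quartic couplings**. Only hypercharge and Yukawa interactions break the symmetry. The top loop, for instance, gives a rate suppressed by $\cot^2\beta<3\times10^{-5}$. The BZ amplitude survives because the photon couples to hypercharge.

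The same symmetry protects the choices $X=C_{ab}=Y_{11}=Y_{22}=Z_6=Z_7=0$. It does not protect $X_{11}=X_{22}=0$, which we impose at the octet mass scale.

The cascade $S_R\to S_IA$ studied in [18] is closed in the new region. The natural probes are QCD pair production of the octet and electroweak pair production of the heavy colorless scalars. The latter are broad, with $\Gamma(H\to\tau\tau)/M_H=y_\tau^2/16\pi$ between 0.08 and 0.25. We have not simulated these signals.

## VI. Summary and conclusions

The Type-X 2HDM with a color-octet isodoublet has a TeV-scale region with a sizeable contribution to muon $g-2$. With the octet mass, the limit on $\tan\beta/M_{H^+}$ and the benchmark criterion of [18], the pseudoscalar can be as heavy as 1.53 TeV, compared with 180 GeV. In this region the electroweak vacuum is the global tree-level minimum, unitarity holds in every scalar channel, and a symmetry suppresses gluon fusion.

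Equations (24) and (25) bound the octet BZ amplitude without a parameter scan. The bound for a gluophobic octet is attained to within 5%. We do not claim that the general bound is optimal.

These results use the two-loop amplitude and tree-level constraints, as does [18]. Apart from BP4, the benchmarks are close to the unitarity limit and have a large $\tau$ Yukawa coupling. Higher-order corrections could therefore reach tens of percent, which exceeds the margin of BP1–BP3 above the $3\sigma$ edge. The model would also need a completion not far above the TeV scale.

## VII. Appendix

### A. The scattering matrix

For real fields $\varphi_a$, the matrix $\mathcal M$ acts on symmetric tensors as
$$(\mathcal M\psi)_{ab}=\tfrac12\,\partial_a\partial_b\partial_c\partial_dV_4\;\psi_{cd}.$$
Collect the 20 complex fields in $z=(H_1,H_2,S^B)$. The averaged potential is a sum of terms $(z^\dagger Pz)(z^\dagger Rz)$ with Hermitian $P$ and $R$. Differentiating one such term gives
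$$\mathcal M\psi=P\,{\rm tr}(R\psi)+R\,{\rm tr}(P\psi)+P\psi R+R\psi P\tag{30}$$
on particle–antiparticle states, which are Hermitian matrices with squared norm ${\rm tr}\,\psi^2$. On two-particle states, which are complex symmetric matrices, it gives $\mathcal M\psi=P\psi R^T+R\psi P^T$. These two sectors contain all $400+420=820$ real states.

The entries used in the text are obtained as follows.

- **Octet channels.** For $\psi=\mathbb 1_S$, Eq. (30) gives $(32+2)\rho_0+6\rho_1=u_0$. For $\psi=\sigma_3^S$, it gives $2\rho_0+(32-2)\rho_1=u_1$. If $\psi$ is traceless in color, the trace terms are absent, which leaves $2\rho_0+6\rho_1$ and $2\rho_0-2\rho_1$. The $SS$ states give $2\rho_0+2\rho_1$ for isospin one and $2\rho_0-6\rho_1$ for isospin zero.

- **Transitions between the sectors.** The matrices representing $K_3$ and $t_3$ have norms 2 and 4. The term $Y\vec K\cdot\vec t$ therefore connects the normalized states with entry $8Y$. The same reasoning gives $8X$. The matrices for $p$ and $q$ have norm $\sqrt2$, which gives $4\sqrt2X_{11}$ and $4\sqrt2X_{22}$.

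- **The coupling $C$.** Before averaging, $G^+H^+$ couples to each normalized state $S^{+B}S^{+B}$ with strength $2\sqrt2\,C$. The color-singlet combination has entry $8C$.

- **Mixed states.** In the family (13), states with one colorless and one colored scalar scatter only through $Y$. The exchange $H_1\leftrightarrow H_2$ has eigenvalues $\pm1$, and the isospin factor has modulus 1 or 3. This gives $\pm Y$ and $\pm3Y$.

- **Colorless channels.** These reproduce the known 2HDM matrices [23].

Together these give Eqs. (10) and (15).

### B. Functions in the two-loop BZ amplitudes

For a degenerate octet, partial fractions in $Q^2$ reduce Eq. (20) to
$$I(M,m)=\frac{\mathcal F(M_S^2/M^2)-\mathcal F(M_S^2/m^2)}{M^2-m^2},\qquad\mathcal F(z)=\frac12\int_0^1\frac{x(1-x)\,dx}{z-x(1-x)}\ln\frac z{x(1-x)},\tag{31}$$
with $\mathcal F(\infty)=0$. For $z>1/4$, the standard representation in terms of the Clausen function is
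$$\mathcal F(z)=\frac{2z}{\sqrt{4z-1}}\,{\rm Cl}_2\Big(2\arcsin\frac1{2\sqrt z}\Big)-\frac12\ln z-1 .\tag{32}$$
At large $z$, $\mathcal F(z)\simeq(\ln z+5/3)/(12z)$. For $M_S=800$ GeV, one finds $\mathcal F(M_S^2/M_W^2)=0.00528$ and $\mathcal F(M_S^2/M_Z^2)=0.00652$.

To check the relative weights in Eq. (21), set $C=0$ and write Eq. (6) as $S^\dagger US$, with
$$U=v\begin{pmatrix}(X-Y)H&\sqrt2\,YH^+\\\sqrt2\,YH^-&(X+Y)H\end{pmatrix}.$$
Let $\mathcal G_{\mu\nu}$ be the electroweak field strength acting on the doublet, including its couplings, and let $\hat Q={\rm diag}(1,0)$. For equal masses, the loop with a soft photon $F^{\mu\nu}$ is a common form factor multiplying
$$F^{\mu\nu}\,{\rm tr}\big[U\{\hat Q,\mathcal G_{\mu\nu}\}\big]=vF^{\mu\nu}\Big[2(X-Y)H\Big(eF_{\mu\nu}+\frac g{c_W}\big(\tfrac12-s_W^2\big)Z_{\mu\nu}\Big)+gY\big(H^+W^-_{\mu\nu}+{\rm h.c.}\big)\Big].\tag{33}$$

In the outer loop, a neutral gauge boson attaches to either muon chirality. This gives a factor $-2e$ for the photon and $(g/c_W)(-\frac12+2s_W^2)$ for the $Z$. The $W$ attaches only to the left-handed line, with factor $g/\sqrt2$, and the charged Yukawa coupling carries an extra $\sqrt2$.

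The photon, $Z$ and $W$ weights are therefore
$$4e^2(Y-X),\qquad4e^2c_Z(Y-X),\qquad4e^2\,\frac{Y}{4s_W^2}.$$
This fixes the $Z$ term and agrees with the ratio of the photon and $W$ terms taken from [7]. In particular, all three contributions proportional to $Y$ have the same sign.
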